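# Number of relevant directions for correlated data: a mountain-pass formula for Wishart matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the probability that a large Wishart matrix with *arbitrary population covariance* has $\kappa N$ eigenvalues above a threshold, for any aspect ratio and Dyson index $\beta=1,2,4$. It behaves as $\exp[-\beta N^2\psi(\kappa)]$, where $\psi$ is $\pi/8$ times the least Dirichlet energy needed to move the mountain pass of an explicit harmonic function to height $\kappa$. For any finite set of distinct population eigenvalues we solve this problem in the full range of $\kappa$ by integrals on a curve of genus one. The logarithmic singularity of $\psi$ at its minimum, found by Majumdar and Vivo for square white data, is shown to hold for every covariance, and its next two terms are computed. The proof replaces the Coulomb gas by a Loewner evolution of the population eigenvalues.

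---

Principal Component Analysis keeps those eigendirections of a sample covariance matrix whose eigenvalues pass a threshold. The number $N_+$ of directions kept is random. To choose between two models of the data by Bayes' rule, one needs the likelihood of the observed $N_+$ under each of them.

Majumdar and Vivo [1] computed this likelihood, to exponential order, for white noise and a nearly square data matrix. They found that the rate function behaves as $\pi^2\delta^2/(2\ln|1/\delta|)$ at distance $\delta$ from its minimum, and asked whether this universality survives for rectangular data. Camacho Melo and Pérez Castillo [2] then obtained the rate function for rectangular white data. Both works use a Coulomb gas.

A model with correlations is not a Coulomb gas, because its eigenvalue density contains a spherical integral of full rank. Guionnet and Zeitouni [3] proved a large deviation principle for its spectral measure. Their rate involves Matytsin's minimization over paths of measures [4], so it determines the likelihood of $N_+$ only implicitly. The explicit rates for general covariance in Refs. [5] concern extreme eigenvalues, at speed $N$. In this Letter we compute the likelihood of $N_+$ for general covariance, with proofs.

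The results are as follows. Let $\mathbf X$ be an $M\times N$ real, complex or quaternion matrix with density proportional to $e^{-m\operatorname{tr}\mathbf X^\dagger\mathbf X}$, where $m=\beta/2$. Let $\Sigma>0$ have eigenvalues $\sigma_j$. Write $N_+$ for the number of eigenvalues of $\mathbf W=\Sigma^{1/2}\mathbf X^\dagger\mathbf X\Sigma^{1/2}$ above $\zeta N$, and $\mathcal P(k)=\Pr(N_+=k)$. We assume that $M/N\to\gamma\in(0,\infty)$, that the numbers $a_j=\zeta/\sigma_j$ stay in a compact subset of $(0,\infty)$, and that their empirical law tends to $\nu$. Put $\bar\kappa=\min(1,\gamma)$.

On the upper half-plane $\mathbb H$ define, with principal logarithms,
$$
V(y)=\gamma\ln y-y-\int\ln(a-y)\,\nu(da),\qquad u=\frac1\pi\operatorname{Im}V. \tag{1}
$$
The harmonic function $u$ equals $\gamma$ on the negative axis and the distribution function of $\nu$ on the positive axis. It has two valleys, at $0^+$ and at $i\infty$. A *crossing* is a path in $\mathbb H$ from the negative to the positive axis, and
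$$
\operatorname{pass}(\phi)=\sup_{\text{crossings }\Gamma}\ \inf_\Gamma\phi . \tag{2}
$$
Let $\mathcal H$ be the space of continuous functions on $\mathbb H$ that vanish on $\mathbb R$ and at infinity and have finite energy $D(h)=\int_{\mathbb H}|\nabla h|^2$.

**(I)** *There is a Lipschitz function $\psi$ on $[0,\bar\kappa]$, independent of $\beta$, such that*
$$
-\frac{\ln\mathcal P(k)}{\beta N^2}\longrightarrow\psi(\kappa)\qquad\text{when } k/N\to\kappa,\ \ 0\le k\le\min(M,N). \tag{3}
$$
*For $0<\kappa<\bar\kappa$,*
$$
\boxed{\ \psi(\kappa)=\frac\pi8\,\inf\{D(h):\ h\in\mathcal H,\ \operatorname{pass}(u+h)=\kappa\}.\ } \tag{4}
$$

To solve (4), let $\varpi=\gamma\delta_0-\nu$. For $p_1,p_2\in\mathbb H$ set
$$
R(y)=\prod_{i=1,2}(y-p_i)(y-\bar p_i),\qquad Y(y)=\sqrt{R(y)}\int\frac{\varpi(da)}{\sqrt{R(a)}\,(y-a)}, \tag{5}
$$
with $\sqrt R>0$ on $\mathbb R$. Impose
$$
Y-V'=O(y^{-2})\ \text{ at infinity},\qquad \kappa=\gamma+\frac1\pi\operatorname{Im}\int_{-1}^{p_1}Y\,dy . \tag{6}
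$$
In terms of $I_j=\int a^jR(a)^{-1/2}\varpi(da)$, the first condition reads $I_0=0$, $I_1=-1$, $I_2=\gamma-1-\operatorname{Re}(p_1+p_2)$. So (6) is four real equations for four real unknowns.

**(II)** *Let $\nu$ be finitely supported, and let $\kappa\in(0,\bar\kappa)$ not be a value of its distribution function. Then (6) has a solution, and every solution gives*
$$
\psi(\kappa)=\frac1{8\pi}\operatorname{Im}\oint(i\pi\kappa-V)\,Y\,dy, \tag{7}
$$
*on a counterclockwise loop in $\mathbb H$ around $p_1$ and $p_2$. If $p_1\ne p_2$, then*
$$
\psi'(\kappa)=\frac14\oint Y\,dy,\qquad \psi''(\kappa)=\pi\,\frac{\mathsf K(\xi)}{\mathsf K(\sqrt{1-\xi^2})},\qquad \xi=\Big|\frac{p_1-p_2}{p_1-\bar p_2}\Big|, \tag{8}
$$
*where $\mathsf K$ is the complete elliptic integral of the first kind with the indicated modulus.*

The genus is one however many distinct eigenvalues $\Sigma$ has. The finitely many excluded values of $\kappa$ follow by continuity.

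Next let $\rho$ be the limiting spectral density of $\mathbf W/N$, and $\kappa^\star=\int_\zeta^\infty\rho$. When $\rho(\zeta)>0$, the Marčenko–Pastur equation gives a saddle point $y_\star\in\mathbb H$ of $u$, with $u(y_\star)=\kappa^\star$ and $\operatorname{Im}y_\star=\pi\zeta\rho(\zeta)$.

**(III)** *For any $\nu$ with $\rho(\zeta)>0$, Eqs. (6)–(8) hold near $\kappa^\star$, with $p_1,p_2$ near $y_\star$. As $\delta\to0$, with $\ell=\ln(1/|\delta|)$ and $\Theta=4\pi(\operatorname{Im}y_\star)^2|V''(y_\star)|$,*
$$
\psi(\kappa^\star+\delta)=\frac{\pi^2\delta^2/2}{\ell+\ln\ell+\frac32+\ln(\Theta/\pi^2)+o(1)} . \tag{9}
$$

The first two terms of the denominator do not depend on $\zeta$, $\gamma$ or $\Sigma$.

As an example, $\Sigma=1$ gives $R=[y^2-(\zeta+\gamma-1)y+\gamma\zeta]^2-2c\,y(y-\zeta)$, with one real parameter $c$. For $\gamma=1$ and $2c=(\zeta-a)(4-a)$, this quartic has the same two classical invariants as $x(x-\zeta)(x-a)(x+a-4-\zeta)$. The latter defines the curve of the constrained density in Ref. [1].

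We now prove (I). The supporting estimates and the proofs of (II) and (III) are in the Supplemental Material below. Four elementary facts are needed (part A).

- **(a)** $|\ln\mathcal P(k+1)-\ln\mathcal P(k)|\le CN$ for $0\le k<\min(M,N)$.
- **(b)** $\Pr(N_+\le k)\Pr(N_+\ge k)\le(M+1)\mathcal P(k)$.
- **(c)** If the quantile functions of two limits $\nu,\nu'$ differ by at most $\epsilon$, the corresponding values of $\ln\mathcal P(k)$ differ by at most $(C\epsilon+o(1))N^2$, uniformly in $k$.
- **(d)** Fix $\theta\in(0,\bar\kappa)$ and $\epsilon,\Lambda>0$, and take $L$ large. If $(\theta+o(1))N$ of the $a_j$ are at most $1/L$, then $\Pr(N_+\le(\theta-\epsilon)N)\le e^{-\Lambda N^2}$. If all but $(\theta+o(1))N$ are at least $L$, then $\Pr(N_+\ge(\theta+\epsilon)N)\le e^{-\Lambda N^2}$. No other restriction on the $a_j$ is needed here.

Let $E_\pm(\kappa)$ be the event $\pm(N_+-\kappa N)\ge0$, and put
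$$
\psi_\pm(\kappa)=\frac\pi8\inf\{D(h):\ \pm[\operatorname{pass}(u+h)-\kappa]\ge0\}. \tag{10}
$$
By (a), along a subsequence $-(\beta N^2)^{-1}\ln\Pr E_\pm(\kappa)$ converges to a Lipschitz function $f_\pm(\kappa)$. It suffices to prove
$$
f_\pm(\theta\pm\epsilon)\ge\psi_\pm(\theta\mp\epsilon),\qquad f_\pm(\theta\mp\epsilon)\le\psi_\pm(\theta\pm\epsilon) \tag{11}
$$
for $0<\theta<\bar\kappa$ and small $\epsilon$. Indeed, continuity then forces $f_\pm=\psi_\pm$. By (b), the rate of $\mathcal P(k)$ is $\max(\psi_+,\psi_-)$. This maximum equals (4), because $t\mapsto\operatorname{pass}(u+th)$ is continuous. Fact (a) extends the convergence to the endpoints.

Moving mass of $\nu$ to the left increases $u$, so $\psi_\pm$ are monotone in $\nu$. The quantile function of $\nu$ can be approximated uniformly, from above and from below, by step functions that jump at $\theta$. By (c), it is therefore enough to prove (11) when
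$$
\nu=\sum_{j=1}^rq_j\delta_{\alpha_j},\qquad \alpha_1<\dots<\alpha_r,\qquad\theta=q_1+\dots+q_l .
$$
Call $(\alpha_l,\alpha_{l+1})$ *the gap*; there $u=\theta$. Again by (c), we may take the list $(a_j)$ to consist of $n_j=(q_j+o(1))N$ copies of each $\alpha_j$ and one further entry $w_0$, placed anywhere in the gap.

The main tool is an exact equation in the population eigenvalues. Take $\Sigma$ diagonal and put $\mathbf G=\mathbf X\Sigma^{1/2}/\sqrt{\zeta N}$, $\mathbf S=\mathbf G^\dagger\mathbf G$ and $\mathbf A=\operatorname{diag}(a_j)$. For an event $E$ determined by $N_+$, write
$$
\langle f\rangle=\int_Ef\,e^{-mN\operatorname{tr}\mathbf{AS}}d\mathbf G,\qquad Z=\langle1\rangle .
$$
Let $\mathbf e_i$ be the projection on coordinate $i$. The vector field $\dot{\mathbf G}=\mathbf G\mathbf e_i(1-\mathbf S)$ changes $\mathbf S-1$ by a congruence, so it preserves $N_+$. Its divergence is $\beta M-[\beta(M+N-1)+2]S_{ii}$. Integration by parts therefore has no boundary term and gives
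$$
\Big\langle\beta M-[\beta(M+N-1)+2]S_{ii}-\beta Na_iS_{ii}+\beta N\sum_ja_j|S_{ij}|^2\Big\rangle=0 .
$$
The function $Z$ is invariant under unitary conjugation of $\mathbf A$. Second-order perturbation of the $(i,j)$ entry of $\mathbf A$ thus gives, for $a_i\neq a_j$,
$$
\langle|S_{ij}|^2\rangle=\frac{(\partial_i-\partial_j)Z}{mN^2(a_i-a_j)} .
$$
The diagonal moments are derivatives in $a_i$. Hence, whenever $a_i$ differs from the other entries,
$$
\frac{a_i}m\partial_i^2Z+\Big(M+N-1+\frac1m+Na_i\Big)\partial_iZ+\sum_{j\ne i}\frac{a_j(\partial_i-\partial_j)Z}{a_i-a_j}+mMNZ=0. \tag{12}
$$
The integral over all $\mathbf G$ is proportional to $\prod_ja_j^{-mM}$ and also solves (12). Dividing by it, we find that $p(a)=\Pr(E)$ satisfies
$$
\frac1m\partial_i^2p+\Big(N+\frac{1/m-M}{a_i}+\sum_{j\ne i}\frac1{a_i-a_j}\Big)\partial_ip+\sum_{j\ne i}\Big(\frac1{a_j-a_i}+\frac1{a_i}\Big)\partial_jp=0 . \tag{13}
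$$
For $E=\{N_+=0\}$ and $\beta=1$, this is equivalent to Muirhead's system for the matrix function ${}_1F_1$ [6].

Equation (13) is a null-vector equation for a Schramm–Loewner evolution with parameter $8/\beta$, so the martingales of Refs. [7] apply. Set $\alpha_0=0$, $q_0=-\gamma$ and $n_0=1/m-1-M$. For a continuous function $w_t$ starting at $w_0$, solve
$$
\partial_tg_t(y)=\frac1{g_t(y)-w_t},\qquad g_0(y)=y,\qquad x_j(t)=g_t(\alpha_j), \tag{14}
$$
until $w$ meets $x_l$ or $x_{l+1}$. Then $g_t$ maps $\mathbb H\setminus K_t$ conformally onto $\mathbb H$, where the hull $K_t$ is attached to the gap [8]. Let $a(t)$ consist of $n_j$ copies of $x_j-x_0$ for $j\ge1$, together with the entry $w-x_0$. Define
$$
b_N=N+\sum_{j=0}^r\frac{n_j}{w-x_j},\qquad b=1+\sum_{j=0}^r\frac{q_j}{w-x_j},\qquad \mathcal E_t=\int_0^tb^2\,ds .
$$

Take $w_t=w_0+\sqrt{2/m}\,B_t$ with $B$ a Brownian motion. By (13) and Itô's formula, $\mathcal M_t\,p(a(t))$ is a local martingale, where
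$$
\mathcal M_t=\exp\Big(\frac m2\int_0^tb_N\,dw-\frac m4\int_0^tb_N^2\,ds\Big). \tag{15}
$$
The law of $w$ does not depend on $N$. Applying Itô's formula to $\Phi=Nw+\sum_jn_j\ln|w-x_j|$ removes the stochastic integral:
$$
\ln\mathcal M_t=-\frac\beta8\int_0^tb_N^2\,ds+\frac m2(\Phi_t-\Phi_0)+\frac{1-m}2\sum_jn_jJ_j,\qquad J_j=\int_0^t\frac{ds}{(w-x_j)^2}. \tag{16}
$$

The leading term has a geometric meaning, in the spirit of the identities between Loewner evolutions and Dirichlet energies in Refs. [9]. Let $V_t$ and $u_t$ be (1) with every $\alpha_j$, including $\alpha_0$, replaced by $x_j(t)$. Define $h_t$ by $u+h_t=u_t\circ g_t$ off $K_t$ and $u+h_t=\theta$ on $K_t$. Then $h_t\in\mathcal H$, it is harmonic off $K_t$, and (part B)
$$
\mathcal E_t=\pi D(h_t). \tag{17}
$$

We prove the first inequality in (11). Take $L$ large and stop at the first time $\tau$ when either

- (i) $x_l-x_0=1/L$, or
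- (ii) $x_{l+1}-x_0=L$.

Before $\tau$ we have $1/L\le w-x_0\le L$. So $x_{l+1}-x_0$ grows at rate at least $1/L$, and $\tau\le L^2$.

To control the $J_j$, write $b=b_0+b_--b_+$. Here $b_0=1-\gamma/(w-x_0)$ is bounded, and $b_-,b_+\geq0$ collect the terms with $1\le j\le l$ and $j>l$. Since
$$
b_-b_+\le\frac1{(w-x_l)(x_{l+1}-w)}=\frac d{dt}\ln(x_{l+1}-x_l),
$$
we get $\int(b_-^2+b_+^2)\,ds\le2\mathcal E_t+C$. Hence $\sum_jJ_j\le C(1+\mathcal E_t)$. Moreover $w\le L$ and all $|w-x_j|$ are bounded, so $\Phi_t-\Phi_0\le CN$. Equation (16) then gives, uniformly over paths and over $t\le\tau$,
$$
\ln\mathcal M_t\le-\frac\beta8N^2\mathcal E_t+o(N^2)(1+\mathcal E_t). \tag{18}
$$
If we also stop when $w$ comes within $\eta$ of $x_l$ or $x_{l+1}$, the term $\Phi$ supplies an extra factor $\eta^{cN}$ on those paths. They drop out as $\eta\to0$. Optional stopping gives $p(a(0))=\mathbb E[\mathcal M_\tau\,p(a(\tau))]$, the expectation being over paths that reach $\tau$ without collision.

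In case (i), Eq. (1) and $\gamma>\theta$ give $u_\tau\ge\theta-L^{-1/2}$ on the semicircle $|y-x_0|=L^{-1/2}$. Its preimage under $g_\tau$ joins the negative axis to the connected set formed by $K_\tau$ and the gap, where $u+h_\tau=\theta$. A crossing can be drawn in any neighbourhood of their union. So $\operatorname{pass}(u+h_\tau)\ge\theta-\epsilon$, and (17) gives $\mathcal E_\tau\ge8\psi_+(\theta-\epsilon)$.

In case (ii), on the line $\operatorname{Re}y=x_0+L/2$ we have
$$
\pi u_\tau\le\pi\theta-[1-2(1+\gamma)/L]\operatorname{Im}y\le\pi\theta .
$$
Every crossing meets $K_\tau$, or meets the preimage of this line, or ends in $(0,\alpha_{l+1})$. So $\operatorname{pass}(u+h_\tau)\le\theta$ and $\mathcal E_\tau\ge8\psi_-(\theta)$.

For $E=E_+(\theta+\epsilon)$, use $p\le1$ in case (i) and fact (d) in case (ii). For $E=E_-(\theta-\epsilon)$, exchange the two cases. As $\Lambda$ is arbitrary, (18) yields the first inequality in (11).

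For the second inequality, take $h$ admissible for $\psi_\pm(\theta\pm\epsilon)$. After an arbitrarily small change of $h$, the level set $\{u+h=\theta\}$ contains a simple arc starting in the gap (part C). This arc ends at $0$ for the upper sign and at infinity for the lower sign.

Let $w_0$ be its starting point. The arc is generated by a continuous driving function [8]. The functions $h$ and $h_t$ agree on $K_t$, so (17) and Dirichlet's principle give $\mathcal E_t\le\pi D(h)$ for all $t$.

Lengths of image intervals under $g_t$ are harmonic measures seen from infinity. Hence $x_l-x_0\to0$ along an arc ending at $0$, and $x_{l+1}-x_0\to\infty$ along an arc going to infinity. Choose $t_1$ with $x_l-x_0<1/L$, respectively $x_{l+1}-x_0>L$.

With positive probability, independent of $N$, the Brownian path stays in a given narrow tube around this driving function until $t_1$. On the tube, (d) gives $p(a(t_1))\ge1/2$ for $E=E_\pm(\theta\mp\epsilon)$, and (16) gives
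$$
\ln\mathcal M_{t_1}\ge-\tfrac\beta8N^2[\pi D(h)+\epsilon']-o(N^2),
$$
where $\epsilon'\to0$ with the width of the tube. A nonnegative local martingale is a supermartingale, so $p(a(0))\ge\mathbb E[\mathcal M_{t_1}p(a(t_1));\text{tube}]$. This proves the second inequality in (11), and with it (I).

To conclude, the likelihood of the number of retained components is now available to exponential order for Gaussian data with any population spectrum. The log Bayes factor between two such models is $\beta N^2$ times the difference of their rates, up to $o(N^2)$. Formula (4) also explains the logarithm in (9): raising a saddle by $\delta$ requires lifting a set of diameter about $\sqrt{|\delta|}$, whose capacity is of order $1/\ln(1/|\delta|)$.

Corrections of order $o(N^2)$, and in particular the variance of $N_+$, are not addressed here. Since (13) holds exactly at finite $N$, it offers a starting point for them.

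---

## Supplemental Material

### A. Proof of (a)–(d)

Let $n=\min(M,N)$ and $d=m(|M-N|+1)$. By the singular value decomposition, the $n$ nonzero eigenvalues of $\mathbf S$, in random order, have density proportional to
$$
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i\lambda_i^{d-1}\int e^{-mN\sum_i\lambda_iv_i^\dagger\mathbf Av_i}\,dv ,
$$
where the integral is over orthonormal frames. The logarithmic derivative of this integral in $\lambda_1$ lies in $[-CN,-cN]$.

Condition on $\lambda_2,\dots,\lambda_n$. Divide the resulting function of $x=\lambda_1$ by $\prod_{j\ge2}(1+\lambda_j)^\beta$ and by the value of the integral at $x=0$. The quotient is at most $x^{d-1}(1+x)^{\beta N}e^{-cNx}$. Its integral over $J=[\frac12,1]$ or $J=[1,2]$ is at least $e^{-CN}$, by Jensen's inequality and
$$
|J|^{-1}\int_J\ln|x-\lambda|\,dx\ge\ln(1+\lambda)-C .
$$
So, conditionally, $\lambda_1$ lies on either side of $1$ with probability at least $e^{-CN}$. By exchangeability, $\mathcal P(k+1)\ge e^{-CN}\frac{n-k}n\mathcal P(k)$, and similarly in the other direction. This is (a).

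The same bounds show that the conditional probabilities of $\lambda_1>L$ and $\lambda_1\le1/L$ are at most $e^{CN-cLN}$ and $e^{CN}L^{-d}$. Apply the first bound to $\mathbf X^\dagger\mathbf X/N$. Apply the second to its principal submatrix on the $(\theta+o(1))N$ selected indices, for which $d\ge cN$ because $\theta<\gamma$. Multiplying over $\epsilon N/2$ eigenvalues and summing over at most $2^N$ choices gives a bound $e^{-\Lambda N^2}$ for large $L$. Since $N_+$ is the number of positive eigenvalues of $\mathbf X^\dagger\mathbf X-N\mathbf A$, fact (d) follows by interlacing.

For (b), take independent copies $\mathbf X,\mathbf X'$ and turn one into the other row by row. Each step changes $N_+$ by at most one. On the event $N_+(\mathbf X)\le k\le N_+(\mathbf X')$, one of the $M+1$ matrices has $N_+=k$, and each has the law of $\mathbf X$.

For (c), order both lists. All but $o(N)$ pairs of entries then differ by at most $2\epsilon$. Changing the exceptional entries changes $N_+$ by $o(N)$, which costs $o(N^2)$ by (a). For the remaining change, the ratio of the densities of $\mathbf G$ lies within $e^{\pm C\epsilon N^2}$ on $\{\operatorname{tr}\mathbf S\le C'N\}$. For large $C'$ the complement has negligible probability, because $\mathcal P(k)\ge e^{-CN^2}$ by (a).

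### B. The energy identity (17)

The function $F_t=V_t\circ g_t-V$ is analytic outside the hull and its mirror image, including at the $\alpha_j$. It is real on the axis and $O(1/y)$ at infinity, and $h_t=\operatorname{Im}F_t/\pi$ off $K_t$. By (14),
$$
\partial_tF_t=-\frac{b}{g_t-w_t} .
$$
The function $\phi=u+h_t$ is continuous across $\partial K_t$, since $g_t$ sends $\partial K_t$ into $(x_l,x_{l+1})$, where $u_t=\theta$.

Let $\mathcal C$ be a counterclockwise arc that encloses $K_t$ and has both ends in the gap. Inside $\mathcal C$, Green's formula gives
$$
\int|\nabla\phi|^2=\int_{\mathcal C}(\phi-\theta)\partial_n\phi,\qquad
\int\nabla\phi\cdot\nabla u=\int_{\mathcal C}(\phi-\theta)\partial_nu,\qquad
\int|\nabla u|^2=\int_{\mathcal C}(u-\theta)\partial_nu .
$$
The first equality is obtained in the coordinate $g_t$. Outside $\mathcal C$, the energy of $h_t$ is $-\int_{\mathcal C}h_t\partial_nh_t$. Adding these and using the Cauchy–Riemann equations,
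$$
D(h_t)=\int_{\mathcal C}[(u-\theta)\partial_nh_t-h_t\partial_nu]=\frac1\pi\cdot\frac1{2\pi i}\oint F_tV'\,dy ,
$$
where $\mathcal C$ has been closed by its mirror image.

Now $V'=-1-\sum_{j\ge0}q_j/(y-\alpha_j)$. Differentiate in $t$ and take residues at the $\alpha_j$ and at infinity:
$$
\pi\,\partial_tD(h_t)=b\Big(1-\sum_j\frac{q_j}{x_j-w}\Big)=b^2 .
$$

### C. Level lines

Let $\nu$ be finitely supported and $0<\kappa<\bar\kappa$. Let $\phi=u+h$, where $h\in\mathcal H$ is harmonic near $\mathbb R\cup\{\infty\}$. Near each $\alpha_j$, $\phi$ is an affine function of $\arg(y-\alpha_j)$ plus a harmonic function vanishing on the axis. Near infinity,
$$
\pi\phi=\pi-\operatorname{Im}y+(\gamma-1)\arg y+O(\operatorname{Im}y/|y|^2).
$$
Hence $\{\phi=\kappa\}$ has one end at $0$ and two ends at infinity. The latter are asymptotically horizontal, with $\phi>\kappa$ beneath them. If $u$ jumps across $\kappa$ at an atom, there is exactly one more end, at that atom. If $\kappa=\theta$, the remaining ends are finitely many points of the gap.

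Truncation and mollification approximate any $h\in\mathcal H$ by functions in $C_c^\infty(\mathbb H)$, uniformly and in energy. Also, pass is 1-Lipschitz in the uniform norm. So in the second inequality of (11) we may take $h\in C_c^\infty(\mathbb H)$ with $\pm[\operatorname{pass}(u+h)-\theta]>0$.

Choose $\chi\in C_c^\infty(\mathbb H)$, $\chi\ge0$, positive on the support of $h$ and at the critical points of $u$. Apply Sard's theorem to $(\theta-u-h)/\chi$ on $\{\chi>0\}$. For almost every small $s$, $\theta$ is then a regular value of $\phi=u+h+s\chi$, and the ends of its level set are paired by disjoint simple arcs.

- If $\operatorname{pass}(\phi)>\theta$, some crossing misses the level set and separates $0$ from infinity. The arc from $0$ must then end in the gap.
- If $\operatorname{pass}(\phi)<\theta$, the two ends at infinity are not paired with each other. Otherwise their arc, closed off by two vertical segments, would give a crossing with $\phi\ge\theta$. At most one of them is paired with $0$, so one is paired with a point of the gap.

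### D. Proof of (II)

Trajectories of quadratic differentials are a classical tool for extremal problems of this type [10]. Step 3 adapts the superharmonicity criterion of Conti, Terracini and Verzini [11].

*Step 0: the saddle point.* Let $H$ be the limiting law of the $\sigma_j$, and $\mu$ the limiting spectral law of $\mathbf W/N$. Let $V(y;z)$ be (1) with $a=z/\sigma$. We use the following facts from Refs. [12]. For $\operatorname{Im}z<0$ there is an analytic function $y(z)\in\mathbb H$, tending to $\gamma$ at infinity, such that
$$
\partial_yV(y(z);z)=0,\qquad\int\frac{\mu(dx)}{z-x}=\int\frac{H(d\sigma)}{z-\sigma y(z)} .
$$
It extends continuously to $z=\zeta>0$, with $\operatorname{Im}y(\zeta)=\pi\zeta\rho(\zeta)$.

It follows that $\frac d{dz}V(y(z);z)=-\int\mu(dx)/(z-x)$. So $V(y(z);z)+\int\ln(z-x)\mu(dx)$ is constant, and the constant is real, as $z\to\infty$ shows. Letting $z\to\zeta$ gives $u(y_\star)=\kappa^\star$, where $y_\star=y(\zeta)$.

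Any zero $y_\star\in\mathbb H$ of $V'$ is simple. Indeed, $yV'=\gamma-1-y+\int a\,\nu(da)/(a-y)$, so $\int a\,\nu(da)/|a-y_\star|^2=1$. A double zero would also require $\int a\,\nu(da)/(a-y_\star)^2=1$, which is then impossible.

*Step 1: a harmonic function on a double cover.* Consider a solution of (6) with $p_1\ne p_2$. The difference $Y-V'$ is analytic across $\mathbb R$ and real there. Hence
$$
\Omega:=\oint Y\,dy=\int_{\mathbb R}(Y-V')\,dx
$$
is real. Therefore $U=\gamma+\pi^{-1}\operatorname{Im}\int_{-1}^yY\,dy$ is single-valued on the double cover of $\mathbb H$ branched at $p_1,p_2$. It equals $u$ on the real axis of the first sheet. By (6), $U-\kappa$ changes sign when the sheets are exchanged. So $|U-\kappa|$ is a subharmonic function on $\mathbb H$.

*Step 2: its zero set.* By the maximum principle, the zero set of $|U-\kappa|$ has no cycles. By part C it has four ends: at $0$, at an atom $\alpha$, and two at infinity. The points $p_1,p_2$ are vertices of degree at least three.

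In a forest with four leaves, the sum of $\deg-2$ over interior vertices is at most two. So the zero set is a tree whose only branch points are $p_1,p_2$, each of degree three. In particular they are simple zeros of $Y^2$, and they are joined by an edge $\Gamma_0$.

Let $\phi$ be the first-sheet value of $U$, with the cut along $\Gamma_0$. Then $h=\phi-u\in\mathcal H$. The tree has four faces. We have $\phi<\kappa$ on the faces along $(0,\alpha)$ and around $i\infty$, and $\phi>\kappa$ on the faces along $(\alpha,\infty)$ and $(-\infty,0)$.

Every crossing meets the branch from $0$ to infinity. The branch from $\alpha$ toward $-\infty$ gives a crossing with $\phi\ge\kappa$. So $\operatorname{pass}(\phi)=\kappa$.

If instead $p_1=p_2$, then $Y=V'$ and the same count shows that the level set of $u$ is a four-pronged star. In that case $\operatorname{pass}(u)=\kappa$ and both sides of (7) vanish.

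*Step 3: optimality.* The faces $F_1,F_2$ on the two sides of $\Gamma_0$ are either both low or both high. Take a competitor $\tilde\phi=u+\tilde h$, with $\operatorname{pass}(\tilde\phi)>\kappa$ in the first case and $\operatorname{pass}(\tilde\phi)<\kappa$ in the second. By approximation we may assume that $\tilde h-h$ has compact support.

The parts of $F_1$ and $F_2$ near the boundary of $\mathbb H$ lie in different components of $\{\tilde\phi\ne\kappa\}$. In the first case a crossing separates them. In the second case, joining them would produce a crossing with $\tilde\phi\ge\kappa$.

Write $|\phi-\kappa|=f_1+f_2+f_3$, with $f_1$ carried by $F_1$, $f_2$ by $F_2$, and $f_3$ by the other two faces. Split $|\tilde\phi-\kappa|$ likewise:

- $\tilde f_1$ lives on the component containing the boundary part of $F_1$;
- $\tilde f_2$ lives on the other components where $\tilde\phi-\kappa$ has the same sign;
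- $\tilde f_3$ lives on the components of opposite sign.

Each $\tilde f_i-f_i$ then has compact support.

Put $\hat f_i=2f_i-|\phi-\kappa|$. This function is harmonic where $f_i>0$ and across the edges bounding that set. Elsewhere it equals $-|U-\kappa|$. The two vertices are removable singularities, so $-\nabla^2\hat f_i$ is a nonnegative measure carried by $\{f_i=0\}$.

Almost everywhere, $|\nabla\hat f_i|=|\nabla\phi|$ and at most one $\nabla\tilde f_i$ is nonzero. Thus
$$
|\nabla\tilde\phi|^2+|\nabla\phi|^2\ge2\sum_i\nabla\hat f_i\cdot\nabla\tilde f_i,\qquad |\nabla\phi|^2=\sum_i\nabla\hat f_i\cdot\nabla f_i .
$$
Since $u$ is harmonic,
$$
D(\tilde h)-D(h)=\int\big(|\nabla\tilde\phi|^2-|\nabla\phi|^2\big)\ge2\sum_i\int(\tilde f_i-f_i)\,(-\nabla^2\hat f_i)\ge0 .
$$
The functions $\psi_\pm$ are continuous, so $\psi(\kappa)\ge\frac\pi8D(h)$. Step 2 gives the reverse inequality.

On $\Gamma_0$ we have $h=\kappa-u$, and $Y\,dy$ is real. Green's formula gives $D(h)=\pi^{-1}\oint(\kappa-u)Y\,dy$, taken along the two banks of $\Gamma_0$. This is (7).

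*Step 4: the curve of solutions.* This step holds for any $\nu$. Use the coordinates $e,\Delta\in\mathbb C$ defined by $(y-p_1)(y-p_2)=(y-e)^2-\Delta$. Start from a solution of the first condition in (6) at which $Y^2/[(y-e)^2-\Delta]$ does not vanish at $p_1,p_2$. This covers the solutions of Step 2. By Step 0 it also covers $p_1=p_2=y_\star$, where $Y=V'$.

Let $c$ be the coefficient of $y^{-2}$ in $Y-V'$. For a first-order variation preserving the three moment equations, $\sqrt R\,\delta Y$ is entire and bounded, so it equals $\delta c$. If $\delta c=0$, then $\delta(Y^2)=0$. The variation of $(y-e)^2-\Delta$, which has degree at most one, is then divisible by that quadratic and must vanish.

By the implicit function theorem, nearby solutions form an analytic curve parametrized by $c$. This curve depends continuously on $\nu$, and on it
$$
\partial_cY=\frac1{\sqrt R}. \tag{19}
$$
For $\Delta\ne0$, the coordinate $z=\int dy/\sqrt R$ maps the double cover onto a flat cylinder of circumference $\omega_1$ and height $2\omega_2$, where
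$$
\omega_1=\int_{\mathbb R}\frac{dx}{\sqrt R},\qquad \omega_2=\operatorname{Im}\int_{-1}^{p_1}\frac{dy}{\sqrt R}>0 .
$$
By (19), $\partial_c\kappa=\omega_2/\pi$ and $\partial_c\Omega=\omega_1$. As $\Delta=0$ forces $c=0$, the continuous function $\kappa(c)$ is strictly increasing.

*Step 5: existence.* Fix $\kappa$ and the population spectrum. Consider the set of thresholds $\zeta\in(0,\infty)$ for which (6) has a solution.

This set is nonempty. Choose $\zeta$ with $\kappa^\star=\kappa$. Then $y_\star$ cannot be real, since $u$ does not take the value $\kappa$ on the axis. So $p_1=p_2=y_\star$ is a solution.

It is open, by Step 4 and the intermediate value theorem.

It is closed. Along a convergent sequence of thresholds, $D(h)=8\psi/\pi$ is bounded by (a). Since $|Y|=\pi|\nabla\phi|$, the monic polynomials $Y^2\prod_{j\ge0}(y-\alpha_j)^2$ are bounded in $L^1$ of a fixed disc in $\mathbb H$. Their coefficients and zeros are therefore bounded. Their values at the $\alpha_j$ stay away from zero, so the $p_i$ cannot approach any $\alpha_j$.

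If some $p_i$ tended to another real point $x$, then $\nabla\phi$ would be uniformly bounded near $x$. This would give $\kappa=\lim\phi(p_i)=u(x)$, which is excluded. So a subsequence converges to a solution.

The set is thus all of $(0,\infty)$.

*Step 6: derivatives.* Differentiate (7) using (19):
$$
8\,\partial_c\psi=\Omega\,\partial_c\kappa+\oint(\kappa-u)\,dz ,
$$
with the integral taken on the middle circle of the cylinder. On that circle $U-\kappa$ integrates to zero, because it is odd under exchange of the sheets.

On the lower half of the cylinder, $U-u$ is harmonic, vanishes on the boundary circle, and has flux $\Omega/\pi$. Its integral over the middle circle is therefore $\omega_2\Omega/\pi=\Omega\,\partial_c\kappa$. Hence
$$
\psi'=\frac\Omega4,\qquad\psi''=\frac{\pi\omega_1}{4\omega_2}.
$$
The half-cylinder is $\mathbb H$ slit along the hyperbolic segment $[p_1,p_2]$. This is the Grötzsch ring with parameter $\xi$, for which $\omega_1/\omega_2=4\mathsf K(\xi)/\mathsf K(\sqrt{1-\xi^2})$ [13]. This proves (8).

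### E. Proof of (III)

Since $\rho(\zeta)>0$, we have $0<\kappa^\star<\bar\kappa$. Approximate the quantile function of $\nu$ uniformly by step functions. By Step 4, the solution curves near $p_1=p_2=y_\star$ converge on a fixed interval of $c$.

For each approximation, (7) holds for all but finitely many $c$, hence for all $c$ by continuity. By (c), the rate functions converge uniformly. So (7) holds for $\nu$. Step 6 did not use finite support, and it gives (8).

Let $s=\psi'(\kappa)$. At $c=0$ we have $\omega_1=\pi/\operatorname{Im}y_\star$, so $s\sim\pi c/(4\operatorname{Im}y_\star)$. Comparing residues at $y_\star$ in (19) gives
$$
-\tfrac12V''(y_\star)\,\partial_c\Delta=\frac1{2i\operatorname{Im}y_\star}.
$$
Therefore $\xi^2\sim|\Delta|/(\operatorname{Im}y_\star)^2\sim16|s|/\Theta$.

As $\xi\to0$, $\mathsf K(\xi)=\pi/2+O(\xi^2)$ and $\mathsf K(\sqrt{1-\xi^2})=\ln(4/\xi)+o(1)$. With $\lambda=\ln(\Theta/|s|)$, Eq. (8) becomes $d\kappa/ds=[\lambda+o(1)]/\pi^2$. Integrating this and $d\psi=s\,d\kappa$ from $s=0$,
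$$
\delta=\frac s{\pi^2}\,[\lambda+1+o(1)],\qquad\psi=\frac{s^2}{2\pi^2}\Big[\lambda+\frac12+o(1)\Big].
$$
Thus $\psi=\frac12\pi^2\delta^2/[\lambda+\frac32+o(1)]$ and $\lambda=\ell+\ln\ell+\ln(\Theta/\pi^2)+o(1)$, which is (9).
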